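\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\out}{{\rm out}}
\newcommand{\inn}{{\rm int}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Optimal rates of dynamical localization]{The optimal rates of dynamical localization implied by multi-scale analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
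We show that a multi-scale analysis with a H\"older Wegner estimate forces the averaged kernel of the time evolution to decay like $\exp(-cr/\log r)$ in the distance $r$, and that the logarithm cannot be removed. For local operators with only a weak Wegner estimate we find the exact range of moments that must be finite.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how much dynamical localization in expectation follows from a variable energy multi-scale analysis. Let $H=H(\omega)$ be a random operator in $L^2(\RR^d)$ which admits such an analysis in an interval $I$. We study
$$
\cK_I(x,y)=\EE\Big\{\sup_{|\eta|\le1}\|\chi_x\eta(H)P_I(H)\chi_y\|_1\Big\},
$$
where $\chi_x$ is the characteristic function of the unit cube at $x$, $P_I$ is the spectral projection, $\eta$ runs through Borel functions and $\|\cdot\|_1$ is the trace norm.

Multi-scale analysis goes back to Fr\"ohlich and Spencer \cite{fs}, and the form used here to von Dreifus and Klein \cite{vdk}. Germinet and De Bi\`evre \cite{gdb} derived almost sure dynamical localization from it. Damanik and Stollmann \cite{ds} proved that
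\begin{equation}\label{mom}
\EE\Big\{\sup_t\big\||X|^pe^{-itH}P_I(H)\chi_K\big\|\Big\}<\infty
\end{equation}
for compact $K$. Their proof covers $p<2\min\{\xi_0,\frac14(q-d)\}$. Here $\xi_0$ is the exponent of the initial length scale estimate, and a cube of side $L$ is assumed to have spectrum within $\exp(-L^\Theta)$ of a given energy with probability at most $L^{-q}$. Under a stronger Wegner estimate, the bootstrap analysis of Germinet and Klein \cite{gk} gives kernel decay $C_\zeta\exp(-|x-y|^\zeta)$ for every $\zeta<1$, and hence all moments. Chulaevsky \cite{ch} obtained $\exp(-|x-y|^{1-o(1)})$ on the lattice from a single scaling procedure.

The fractional moment method \cite{am,a,asfh,aenss} gives exponential decay. It requires regular conditional distributions, however, while multi-scale analysis uses only an unconditional Wegner estimate; see \cite{kl}. This leaves the question whether the hypotheses of multi-scale analysis already imply exponential decay. We show that they do not, and we find the optimal rates.

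\begin{enumerate}
\item With a H\"older Wegner estimate,
$$
\cK_I(x,y)\le C\exp\Big(-c\,\frac{|x-y|}{\log(2+|x-y|)}\Big).
$$
This is optimal up to the constants in every dimension, even if the Wegner estimate is linear in both the energy window and the volume.
\item With a Wegner estimate of modulus $\exp(-\kappa|\log\epsilon|^\zeta)$, $0<\zeta<1$, the optimal rate is $\exp(-c|x-y|^\zeta)$.
\item Under the hypotheses of \cite{ds}, the bound \eqref{mom} holds on compact subintervals of $I$ for $p<q-d$, whatever the value of $\xi_0$. If $H$ is local in the sense of condition (LOC) below, it holds for
$$
p<\frac{q+d}{\Theta}-d,
$$
and it can fail at the endpoint.
\end{enumerate}

Optimality refers to the abstract setting. Our examples are not Schr\"odinger operators, and particular models can have faster decay. Models with no a priori Wegner estimate, as in \cite{bk,gk13,llz}, are not treated.

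Section 2 fixes the setting. The upper bounds are proved in Section 3 and the examples are constructed in Section 4. Section 5 gives applications to alloy-type and divergence form operators.

\section{The multi-scale setting}

We use the framework of \cite{ds,st}. Distances are measured in the maximum norm, and $\Lambda_L(x)$ is the open cube of side $L$ centered at $x$. The cubes $\Lambda_1(y)$, $y\in\ZZ^d$, are called \emph{cells} and are identified with their centers. A cube $\Lambda=\Lambda_L(x)$ is \emph{suitable} if $x\in\ZZ^d$ and $L$ is an odd multiple of $3$; we also call such an $L$ suitable. Put
$$
\Lambda^\inn=\Lambda_{L/3}(x),\qquad \Lambda^\circ=\Lambda_{L-2}(x),\qquad \Lambda^\out=\Lambda\setminus\Lambda^\circ,
$$
and write $\chi^\inn_\Lambda,\chi^\out_\Lambda$ for the corresponding characteristic functions. The \emph{grid cubes} of side $\ell$ are the $\Lambda_\ell(z)$ with $z\in\frac\ell3\ZZ^d$. Their \emph{cores} $\Lambda_\ell(z)^\inn$ tile $\RR^d$.

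We are given measurable families of self-adjoint operators $H(\omega)$ in $L^2(\RR^d)$ and $H_\Lambda(\omega)$ in $L^2(\Lambda)$, $\Lambda$ suitable. Let $R_\Lambda(E)=(H_\Lambda-E)^{-1}$; inequalities involving resolvents are meant at energies where these exist. Fix bounded open intervals $I,I_0$ with $\overline I\subset I_0$. The first five conditions are those of \cite{ds}.

\step{(INDY)} $H_{\Lambda_L(x)}$ is stationary in $x\in\ZZ^d$, and operators belonging to pairwise disjoint cubes are independent.

\step{(GRI)} For suitable $\Lambda\subset\Lambda'$, $A\subset\Lambda^\inn$, $B\subset\Lambda'\setminus\Lambda$ and $E\in I_0$,
$$
\|\chi_BR_{\Lambda'}(E)\chi_A\|\le C_{\rm geom}\|\chi_BR_{\Lambda'}(E)\chi_\Lambda^\out\|\,\|\chi^\out_\Lambda R_\Lambda(E)\chi_A\|.
$$

\step{(WEYL)} $\tr P_{I_0}(H_\Lambda)\le C|\Lambda|$.

\step{(EDI)} Almost surely $H$ has pure point spectrum in $I_0$, and each eigenfunction $\phi$ with eigenvalue $E\in I_0$ obeys
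$$
\|\chi_\Lambda^\inn\phi\|\le C_{\rm EDI}\|\chi_\Lambda^\out R_\Lambda(E)\chi_\Lambda^\inn\|\,\|\chi_\Lambda^\out\phi\|.
$$

\step{(TR)} Almost surely $\tr(\chi_yP_{I_0}(H)\chi_y)\le C$ for all cells $y$.

\medskip
The next two conditions are each needed for one result only.

\step{(GRI$^\circ$)} The inequality in (GRI) holds for all $A\subset\Lambda^\circ$.

\step{(LOC)} A function vanishing outside $\Lambda^\circ$ lies in $D(H)$ if and only if it lies in $D(H_\Lambda)$, and then the two operators agree on it. Moreover, there are functions $\chi_{\Lambda^\circ}\le\theta_\Lambda\le\chi_\Lambda$ such that each eigenfunction $\phi$ of $H$ with eigenvalue $E\in I_0$ satisfies $\theta_\Lambda\phi\in D(H)$ and $\|(H-E)\theta_\Lambda\phi\|\le C\|\chi_\Lambda^\out\phi\|$.

\medskip
The usual proof of (GRI) gives (GRI$^\circ$), because its cutoff function equals $1$ on $\Lambda^\circ$. We use (GRI$^\circ$) only with $B=(\Lambda')^\out$. Up to conventions for the boundary layer, this case is the Simon--Lieb inequality assumed in \cite{gk}. For Schr\"odinger operators, (LOC) follows from a smooth cutoff and the interior gradient estimate.

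\begin{definition}
A cube $\Lambda$ of side $L$ is $(\gamma,E)$-{\em good} if $E\notin\sigma(H_\Lambda)$ and $\|\chi_\Lambda^\out R_\Lambda(E)\chi_\Lambda^\inn\|\le e^{-\gamma L}$, and $(\gamma,E)$-{\em bad} otherwise. We set
$$
\pi(L,\gamma)=\sup_{|x-y|\ge L}\PP\{\exists E\in I:\ \Lambda_L(x)\text{ and }\Lambda_L(y)\text{ are }(\gamma,E)\text{-bad}\}.
$$
\end{definition}

Property $G(I,L,\gamma,\xi)$ of \cite{ds} is the inequality $\pi(L,\gamma)\le L^{-2\xi}$. We consider two kinds of Wegner estimate. Both are required for all $E\in I_0$ and all suitable cubes $\Lambda$ of sufficiently large side $L$.

\step{(W$_{\Theta,q}$)} Here $0<\Theta<\frac12$, $q>d$, and
$$
\PP\{\dist(\sigma(H_\Lambda),E)\le\exp(-L^\Theta)\}\le L^{-q}.
$$

\step{(W$_\zeta$)} Here $0<\zeta\le1$, and there are $C_W,b,\kappa>0$ with
$$
\PP\{\dist(\sigma(H_\Lambda),E)\le e^{-t}\}\le C_WL^b\exp(-\kappa t^\zeta)\qquad(t\ge1).
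$$

Thus (W$_1$) is a H\"older estimate, with arbitrary exponent and arbitrary power of the volume. Each (W$_\zeta$) implies (W$_{\Theta,q}$) for all $\Theta,q$. We quote the outcome of the multi-scale induction.

\begin{theorem}[{\cite{st}; see \cite[Section 2]{ds}}]\label{msa}
Assume {\rm (INDY), (GRI), (WEYL)} and {\rm (W$_{\Theta,q}$)}. Let $\xi_0>0$, $2\Theta<\beta<1$, $\xi=\min\{\xi_0,\frac14(q-d)\}$, and let $\alpha\in(1,2)$ satisfy $4d\frac{\alpha-1}{2-\alpha}\le\xi$. There is $\overline L$, depending only on these parameters, the intervals and the constants in the hypotheses, with the following property. If $\pi(L,L^{\beta-1})\le L^{-2\xi_0}$ for one suitable $L\ge\overline L$, then there are $\gamma>0$ and suitable lengths $L_k$ with
\begin{equation}\label{scales}
L_k^\alpha\le L_{k+1}\le L_k^\alpha+6,\qquad \pi(L_k,\gamma)\le L_k^{-2\xi}.
\end{equation}
\end{theorem}

Since $\gamma\ge L_k^{\beta-1}$ for large $k$, the theorem can be restarted from a large $L_k$ with any smaller $\alpha$. Hence one initial length scale estimate yields the following condition, which we take as our hypothesis.

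\step{(MSA)} There is $\xi>0$ such that, for every $\alpha>1$ close enough to $1$, \eqref{scales} holds for some $\gamma>0$ and some sequence of suitable lengths $L_k$.

\medskip
Below, $(\phi_n)$ is an orthonormal basis of eigenfunctions for the range of $P_I(H)$, with eigenvalues $E_n$. By (TR),
\begin{equation}\label{trace}
\sum_n\|\chi_\Lambda\phi_n\|^2\le C|\Lambda|
\end{equation}
for cubes of side at least $1$. Suprema over $\eta$ may be restricted to a countable set of continuous functions, so they are measurable.

\section{Multi-scale estimates imply sharp dynamical bounds}

Put $\Phi_\zeta(r)=r^\zeta$ for $0<\zeta<1$, and $\Phi_1(r)=r/\log(2+r)$. Our main results are the following two theorems.

\begin{theorem}\label{t1}
Assume {\rm (INDY), (GRI$^\circ$), (WEYL), (EDI), (TR), (MSA)} and {\rm (W$_\zeta$)}. Then there are $\gamma',c,C>0$ such that
$$
\pi(r,\gamma')\le Ce^{-c\Phi_\zeta(r)}\quad\text{and}\quad\cK_I(x,y)\le Ce^{-c\Phi_\zeta(|x-y|)}
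$$
for all suitable $r$ and all $x,y\in\ZZ^d$.
\end{theorem}

\begin{theorem}\label{t2}
Assume {\rm (INDY), (WEYL), (EDI), (TR), (MSA)} and {\rm (W$_{\Theta,q}$)}. Let $p>0$ and suppose that either
\begin{itemize}
\item[(i)] $p<q-d$, or
\item[(ii)] {\rm (LOC)} holds and $p<(q+d)/\Theta-d$.
\end{itemize}
Then for all compact $I'\subset I$ and $K\subset\RR^d$,
$$
\EE\Big\{\sup_{|\eta|\le1}\big\||X|^p\eta(H)P_{I'}(H)\chi_K\big\|\Big\}<\infty.
$$
\end{theorem}

In view of Theorem \ref{msa}, case (i) already contains \cite[Theorem 3.1]{ds}.

Here is the idea behind Theorem \ref{t1} for $\zeta=1$. We cover the superlevel sets of the Green function by disjoint cubes, which grow and merge as the level is lowered. A cube which has existed for $a$ steps has a resonance of depth proportional to $a$, and cubes of equal age are disjoint. Outside an event of probability $e^{-ch}$ there are at most about $h/a$ such cubes. The total growth is therefore about $h\sum_{a\le r}a^{-1}$, which is less than $r$ if $h$ is a small multiple of $r/\log r$. All intermediate scales are thus treated at once.

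Growing and merging procedures of this kind are known from bootstrap percolation \cite{al} and Ginzburg--Landau theory \cite{je,sa}. Feeding the resulting estimate back into itself is in the spirit of \cite{gk}.

\begin{proof}[{\bf Proof of Theorem \ref{t1}}]
In Steps 1 and 2 we fix $\omega$, $E\in I$, $\gamma>0$, a suitable $\ell$ and a suitable cube $\Lambda$ of side $r$. We center $\Lambda$ at $0$ and write $\Lambda_s=\Lambda_s(0)$, which is empty for $s\le0$. Put $\delta=e^{-\gamma\ell/2}$ and assume
\begin{equation}\label{delta}
(1+C_{\rm geom})r^d\le\delta^{-1/2}.
\end{equation}
Let $n_0$ be the number of $(\gamma,E)$-bad grid cubes of side $\ell$ in $\Lambda$. For an integer $a\ge1$, call a suitable cube $Q$ of side at least $\ell$ \emph{$a$-resonant} if $\dist(\sigma(H_Q),E)\le\delta^{a/2}$. Let $n_a$ be the largest number of pairwise disjoint $a$-resonant cubes in $\Lambda$.

\step{Claim.} If $N\ge2$ is even, $n_{N/2}=0$ and
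\begin{equation}\label{budget}
16\,\ell\Big(N+\sum_{a=0}^Nn_a\Big)\le r,
\end{equation}
then $\|\chi^\out_\Lambda R_\Lambda(E)\chi^\inn_\Lambda\|\le\delta^{N/4-1/2}$.

\step{Step 1. Covering the level sets.}
Since $\Lambda$ itself is not $N/2$-resonant, $\|R_\Lambda(E)\|\le\delta^{-N/4}$. For cells $y$ in $\Lambda$ let
$$
u(y)=\frac{\|\chi_\Lambda^\out R_\Lambda(E)\chi_y\|}{\|R_\Lambda(E)\|}\le1,\qquad U_j=\{y:u(y)>\delta^j\}.
$$
By (GRI$^\circ$) and \eqref{delta}, for suitable $Q\subset\Lambda^\circ$ and $y\in Q^\circ$,
\begin{equation}\label{sub}
u(y)\le\delta^{-1/2}\,\|\chi_Q^\out R_Q(E)\chi_y\|\max_{Q^\out}u.
\end{equation}

We construct odd integers $r=s_0>s_1>\dots>s_N$ and families $\cQ_j$ of pairwise disjoint suitable cubes in $\Lambda_{s_j}$ such that:
\begin{itemize}
\item[(a)] each cell of $U_j$ in $\Lambda_{s_j}$ lies in $Q^\circ$ for some $Q\in\cQ_j$;
\item[(b)] each $Q\in\cQ_j$ meets $U_j$ and contains a bad grid cube;
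\item[(c)] each $Q\in\cQ_{j-1}$ is contained in a cube of $\cQ_j$ or is disjoint from $\Lambda_{s_j}$.
\end{itemize}
As $U_0=\emptyset$, we start with $\cQ_0=\emptyset$. Stage $j\ge1$ consists of three operations.

\emph{Growing.} Set $s=s_{j-1}-2\ell$, and increase the side of each cube of $\cQ_{j-1}$ by $2\ell$, keeping its center.

\emph{Adding.} Suppose a cell $y\in U_j$ in $\Lambda_s$ lies in $Q^\circ$ for none of the enlarged cubes $Q$. Then add the grid cube whose core contains $y$. This grid cube lies in $\Lambda_{s_{j-1}-2}$, and it is bad. Indeed, otherwise \eqref{sub} would give a cell $y'$ in it with $u(y')\ge u(y)/\delta>\delta^{j-1}$. By (a) at stage $j-1$ and $|y-y'|\le\ell$, the cell $y$ would already be covered.

\emph{Merging and discarding.} Make the following moves as long as one is possible. If two cubes of sides $L,L'$ share a cell, replace them by a suitable cube of side $L+L'+3$ containing both. If a cube of side $L$ is not contained in $\Lambda_s$, discard it and replace $s$ by $s-2L$; the cube is disjoint from the new $\Lambda_s$. Each move lowers the number of cubes, so the procedure stops. Its result is $s_j$ and $\cQ_j$, and (a)--(c) hold by construction.

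Now consider the quantity $r-s+2\sum_Q({\rm side}(Q)+3)$, which starts at $0$. Growing increases it by $2\ell+4\ell\,\#\cQ_{j-1}$, adding a cube increases it by at most $4\ell$, and the other moves do not increase it. No grid cube is added twice, since its core afterwards stays covered or outside $\Lambda_s$. Therefore
\begin{equation}\label{loss}
r-s_N\le2\ell N+4\ell n_0+4\ell\sum_{j=1}^N\#\cQ_j.
\end{equation}

\step{Step 2. Counting by age.}
For $Q\in\cQ_j$, define the \emph{age} of the pair $(j,Q)$ as
$$
a=j-\min\{i:Q\cap U_i\ne\emptyset\}.
$$
By (b), $0\le a\le N$. Suppose that $Q\in\cQ_j$ and $Q'\in\cQ_{j'}$ intersect, where $j<j'$. By (c), $Q\subset Q'$, so $(j',Q')$ has strictly larger age than $(j,Q)$. Hence different pairs of equal age have disjoint cubes. By (b), at most $n_0$ pairs have age $0$.

Let $(j,Q)$ have age $a\ge1$. By (a) and the disjointness of $\cQ_j$, we have $u\le\delta^j$ on $Q^\out$, while $u(y)>\delta^{j-a}$ for some $y\in Q^\circ$. By \eqref{sub}, either $E\in\sigma(H_Q)$ or $\|R_Q(E)\|\ge\delta^{1/2-a}\ge\delta^{-a/2}$. Thus $Q$ is $a$-resonant, and at most $n_a$ pairs have age $a$.

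It follows that $\sum_j\#\cQ_j\le\sum_{a=0}^Nn_a$. Now \eqref{budget} and \eqref{loss} give $s_N\ge r/2$, so $\Lambda^\inn\subset\Lambda_{s_N}$. A cell of $U_{N/2}$ in $\Lambda^\inn$ would lie in a cube of $\cQ_N$ of age at least $N/2$, contrary to $n_{N/2}=0$. Hence $u\le\delta^{N/2}$ on $\Lambda^\inn$, and
$$
\|\chi^\out_\Lambda R_\Lambda(E)\chi^\inn_\Lambda\|\le r^d\,\delta^{N/2}\,\delta^{-N/4}.
$$
By \eqref{delta}, this proves the Claim.

\step{Step 3. From scale $\ell$ to scale $r$.}
For every $\gamma>0$ there are $c,C>0$ such that, for suitable $\ell,r$ with
\begin{equation}\label{cond}
r\ge C\ell,\qquad\ell^\zeta\ge C\log r,\qquad\pi(\ell,\gamma)\le(3r/\ell)^{-4d},
\end{equation}
we have
\begin{equation}\label{jump}
\pi(r,\gamma/1000)\le2\,\pi(\ell,\gamma)^{cr/\ell}+e^{-c\Phi_\zeta(r)}.
\end{equation}

\emph{Proof.} Let $N$ be the largest even integer not exceeding $r/(64\ell)$. For large $C$, \eqref{delta} holds, $N\ell\ge r/128$ and $\delta^{N/4-1/2}\le e^{-\gamma r/1000}$. Fix two disjoint suitable cubes of side $r$, each with the grid based at its center.

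If $n_0>N$ in one of them at some $E\in I$, then it contains $3^{-d}N$ pairwise disjoint bad grid cubes, and so $k=\lfloor3^{-d}N/2\rfloor$ disjoint bad pairs. There are at most $(3r/\ell)^d$ grid cubes in each large cube. By (INDY) and \eqref{cond}, this event has probability at most
\begin{equation}\label{seeds}
2\big((3r/\ell)^{2d}\pi(\ell,\gamma)\big)^k\le2\,\pi(\ell,\gamma)^{k/2}.
\end{equation}

Next let $a,k\ge1$, and consider $k+1$ pairwise disjoint cubes, each contained in one of the two large cubes. If all are $a$-resonant at some $E\in I$, then the first has an eigenvalue in $I_0$ within $2\delta^{a/2}$ of the spectrum of each of the others. Condition on the first operator, use (WEYL), (INDY) and (W$_\zeta$), and sum over the choices of cubes. The probability that such cubes and such an $E$ exist is at most
\begin{equation}\label{res}
(2r^{d+1})^{k+1}\,C'r^d\Big(C_Wr^be^{-\kappa(a\gamma\ell/8)^\zeta}\Big)^k\le\exp\big(-c_1k(a\ell)^\zeta\big),
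\end{equation}
where we used $\ell^\zeta\ge C\log r$.

Given $h>0$, apply \eqref{res} with $k=1+\lfloor h(a\ell)^{-\zeta}\rfloor$. Outside an event of probability $Ne^{-c_1h}$ we get $n_a\le1+\lfloor h(a\ell)^{-\zeta}\rfloor$ for both cubes, all $E\in I$ and $1\le a\le N$. Moreover,
$$
\ell\sum_{a=1}^N\Big\lfloor\frac h{(a\ell)^\zeta}\Big\rfloor\le
\begin{cases}
h\int_0^{h^{1/\zeta}}t^{-\zeta}\,dt=h^{1/\zeta}/(1-\zeta),&\zeta<1,\\
h(1+\log r),&\zeta=1.
\end{cases}
$$
For $h=c_2\Phi_\zeta(r)$ with $c_2$ small, this is at most $N\ell$, so that $\sum_{a=1}^Nn_a\le2N$. Together with $n_0\le N$ this gives \eqref{budget}.

Finally, apply \eqref{res} with $k=1$ and $a=N/2$. Outside an event of probability $\exp(-c_1(r/256)^\zeta)$, for each $E\in I$ one of the two cubes has $n_{N/2}=0$. By the Claim, that cube is $(\gamma/1000,E)$-good. Adding the three exceptional probabilities proves \eqref{jump}.

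\step{Step 4. Three applications of Step 3.}
Take $\alpha$ in (MSA) with $2d(\alpha^2-1)<\xi$. For large suitable $r$ choose
\begin{equation}\label{ell}
\ell=L_k,\quad\text{where }L_{k+1}\le r<L_{k+2};\quad\text{then }\ell^\alpha\le r\le2\ell^{\alpha^2}.
\end{equation}
Condition \eqref{cond} holds. So there are $\gamma_1>0$ and $\sigma\in(0,\zeta)$ with $\pi(r,\gamma_1)\le\exp(-r^\sigma)$ for all large suitable $r$.

Now take $\ell=(\log r)^{2/\sigma}+O(1)$. Then \eqref{cond} holds with $\gamma_1$, and
$$
\pi(r,\gamma_2)\le2\exp\big(-cr(\log r)^{-2/\sigma}\big)+e^{-c\Phi_\zeta(r)}
$$
for some $\gamma_2>0$. This is the first assertion of the theorem if $\zeta<1$.

If $\zeta=1$, it gives $\pi(r,\gamma_2)\le\exp(-r^{3/4})$ for large $r$. We apply Step 3 once more, with $\ell=(\log r)^2+O(1)$. The first term in \eqref{jump} is then at most $2\exp(-cr/\sqrt{\log r})$, and the first assertion follows again.

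\step{Step 5. The kernel.}
For $|\eta|\le1$,
$$
\|\chi_x\eta(H)P_I(H)\chi_y\|_1\le\sum_n\|\chi_x\phi_n\|\,\|\chi_y\phi_n\|.
$$
By \eqref{trace} the sum is bounded by a constant, so we may assume that $|x-y|$ is large. Let $r$ be the largest suitable length not exceeding $|x-y|$. Outside an event of probability $\pi(r,\gamma')$, one of $\Lambda_r(x),\Lambda_r(y)$ is $(\gamma',E_n)$-good for each $n$. By (EDI) and \eqref{trace}, the sum is then at most
$$
C_{\rm EDI}\,e^{-\gamma'r}\sum_n\|\chi_{\Lambda_r(x)}\phi_n\|\,\|\chi_{\Lambda_r(y)}\phi_n\|\le Cr^de^{-\gamma'r}.
$$
Taking expectations completes the proof.
\end{proof}

Summation over cells gives the following dynamical statement.

\begin{corollary}
Under the assumptions of Theorem {\rm\ref{t1}} there is $c>0$ such that, for compact $K$,
$$
\EE\Big\{\sup_t\big\|e^{c\Phi_\zeta(|X|)}e^{-itH}P_I(H)\chi_K\big\|_1\Big\}<\infty.
$$
\end{corollary}

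The idea for Theorem \ref{t2} is different. With overwhelming probability, a given point is surrounded at every energy by a shell of good cubes. An eigenfunction can then be large at two distant points only if both are resonant. Locality lets us test such a resonance in a much larger cube, where the Wegner estimate is more efficient.

\begin{proof}[{\bf Proof of Theorem \ref{t2}}]
It suffices to treat the case that $K$ is one cell, which we call $0$. Put $\tau=(q+d)/\Theta$, so that $\tau>4d$. Take $\alpha$ in (MSA) with $d(\alpha^2-1)<\xi$ and $\alpha^2<4/3$; at the end it will be chosen close to $1$ in terms of $p$. For $r=3^j$ large, define $\ell$ by \eqref{ell} and put
$$
m=r/\ell,\qquad\epsilon=e^{-\gamma\ell/4},\qquad B(x)=\Lambda_{r/6}(x).
$$
The region $\{r\le|x|\le3r\}$ is covered by boundedly many $B(y)$ with $y\in\ZZ^d$ and $r\le|y|\le3r$. For such $y$ we shall prove
\begin{equation}\label{goal}
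\EE\Big\{\sup_{|\eta|\le1}\|\chi_{B(y)}\eta(H)P_{I'}(H)\chi_0\|\Big\}\le
\begin{cases}
Cm^2r^{d-q}&\text{in case (i)},\\
Cr^d\ell^{-\tau}\log r&\text{in case (ii)}.
\end{cases}
\end{equation}
Since $\ell\ge(r/2)^{1/\alpha^2}$, these bounds multiplied by $r^p$ are summable in $j$ when $\alpha$ is close to $1$. So \eqref{goal} implies the theorem.

\step{Step 1. Good shells.}
Let $Q_i(x)=\Lambda_{r-6i\ell}(x)$ for $1\le i\le m/12$, and note that $B(x)\subset Q_i(x)^\inn$. There is an event $\Omega_x$ of probability $1-O(r^{-\infty})$ on which one can find an index $i$ such that every $\phi_n$ satisfies
\begin{equation}\label{shell}
\|\chi_Q^\out\phi_n\|\le\epsilon^3\|\chi_{\Lambda_r(x)}\phi_n\|\quad\text{for }Q=Q_{2i-1}(x)\text{ or }Q=Q_{2i}(x).
\end{equation}

\emph{Proof.} Let $\mathcal C_i$ be the family of grid cubes of side $\ell$ whose cores meet $Q_i(x)^\out$. It has at most $(3m)^d$ members, all contained in $\Lambda_r(x)$. Cubes from different families are disjoint.

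Say that $i$ \emph{fails} if a cube of $\mathcal C_{2i-1}$ and a cube of $\mathcal C_{2i}$ are both bad at some $E\in I$. By (INDY) and a union bound over the choices of cubes, all $i\le m/24$ fail with probability at most $((3m)^{2d}\ell^{-2\xi})^{\lfloor m/24\rfloor}$. This is $O(r^{-\infty})$ by the choice of $\alpha$. If $i$ does not fail, then for each $n$ one of its two families consists of $(\gamma,E_n)$-good cubes. Summing (EDI) over that family gives \eqref{shell}.

\step{Step 2. Resonances.}
Let $\cG$ be the set of $E\in\epsilon\ZZ$ for which $J_E=I\cap[E-\epsilon/2,E+\epsilon/2)$ is nonempty. For $E\in\cG$ define an event $\cA_x(E)$ as follows.
\begin{itemize}
\item In case (i): $\dist(\sigma(H_{Q_i(x)}),E)\le\epsilon$ for some $i$.
\item In case (ii): $\|(H_{\Lambda_r(x)}-E)f\|<\epsilon\|f\|$ for some $f$ in the space $\mathcal D_x$ of elements of $D(H_{\Lambda_r(x)})$ that vanish on $\Lambda_r(x)^\out$.
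\end{itemize}
On $\Omega_x\setminus\cA_x(E)$ we have
\begin{equation}\label{small}
\|\chi_{B(x)}\phi_n\|\le\epsilon\|\chi_{\Lambda_r(x)}\phi_n\|\qquad\text{whenever }E_n\in J_E.
\end{equation}
In case (i) this follows from (EDI) for the cube $Q$ of \eqref{shell}, since $\|R_Q(E_n)\|\le2/\epsilon$. In case (ii), if \eqref{small} failed, then $f=\theta_Q\phi_n\in\mathcal D_x$ would be nonzero and satisfy $\|(H-E)f\|\le(\epsilon/2+C\epsilon^2)\|f\|<\epsilon\|f\|$.

Let $\cG^*$ be the random set of those $E$ for which both $\cA_0(E)$ and $\cA_y(E)$ occur. By \eqref{small} and \eqref{trace}, on $\Omega_0\cap\Omega_y$,
\begin{equation}\label{nonres}
\sum_{E\in\cG\setminus\cG^*}\ \sum_{E_n\in J_E}\|\chi_0\phi_n\|\,\|\chi_{B(y)}\phi_n\|\le C\epsilon r^d.
\end{equation}

Consider case (i). For each $i$, (WEYL) shows that at most $Cr^d$ points of $\cG$ lie within $\epsilon$ of $\sigma(H_{Q_i(0)})$. Since $\epsilon\le\exp(-r^\Theta)$, a given point lies within $\epsilon$ of $\sigma(H_{Q_{i'}(y)})$ with probability at most $(r/2)^{-q}$. By (INDY), $\PP\{\cG^*\ne\emptyset\}\le Cm^2r^{d-q}$. The norm in \eqref{goal} is at most $1$, so case (i) is proved. From now on we are in case (ii).

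\step{Step 3. The probability of a resonance.}
With $\Lambda=\Lambda_r(0)$, put
$$
\nu(E)=\sup\{\|\chi_0f\|:\ f\in\mathcal D_0,\ \|f\|^2+\epsilon^{-2}\|(H_\Lambda-E)f\|^2\le1\}.
$$
Both $\nu(E)$ and $\cA_0(E)$ depend measurably on $H_\Lambda$ alone. Indeed, by monotone convergence of forms, $(1+\epsilon^{-2}(H_\Lambda-E)^2+k\chi_\Lambda^\out)^{-1}$ has a strong limit $Y$ as $k\to\infty$, and $\nu(E)^2=\|\chi_0Y\chi_0\|$, $\cA_0(E)=\{\|Y\|>1/2\}$.

Let $R$ be the largest suitable length with $\exp(-R^\Theta)\ge\epsilon$. Then $R\ge c\ell^{1/\Theta}\ge r$. The cube $\Lambda_R(0)$ contains $M=\lfloor R/r\rfloor^d$ disjoint suitable cubes $\Lambda_r(x)$. The corresponding events $\cA_x(E)$ are independent and equally likely. By (LOC), each implies $\dist(\sigma(H_{\Lambda_R(0)}),E)\le\epsilon$. Thus $(1-\PP(\cA_x(E)))^M\ge1-R^{-q}$, and
\begin{equation}\label{pa}
\PP(\cA_x(E))\le2R^{-q}/M\le Cr^d\ell^{-\tau}.
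\end{equation}
Also, by (WEYL),
\begin{equation}\label{count}
\#\{E\in\cG:\cA_0(E)\text{ occurs}\}\le Cr^d.
\end{equation}

\step{Step 4. An a priori bound.}
The sum $\sum_n\|\chi_0\phi_n\|$ has an integrable majorant $S$.

\emph{Proof.} Our cubes $B(y)$, for all large $j$, cover $\RR^d$ together with one fixed cube. Letting $B$ run through this cover, we have $\sum_B\|\chi_B\phi_n\|\ge1$, and hence
$$
\sum_n\|\chi_0\phi_n\|\le\sum_B\sum_n\|\chi_0\phi_n\|\,\|\chi_B\phi_n\|.
$$
By \eqref{trace}, the inner sum is at most $C|B|^{1/2}$. For $B=B(y)$ it is at most $C\epsilon r^d$ outside an event of probability $Cr^{2d}\ell^{-\tau}$, by \eqref{nonres}--\eqref{count} and (INDY). As $\tau/\alpha^2>3d$, the numbers $r^{5d/2}\ell^{-\tau}$ are summable in $j$.

\step{Step 5. Comparing $\nu$ with the eigenfunctions.}
On $\Omega_0$,
\begin{equation}\label{nu1}
\|\chi_0P_{J_E}(H)\|\le3\nu(E).
\end{equation}
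To see this, let $g$ be a finite linear combination of the $\phi_n$ with $E_n\in J_E$, and $\|g\|\le1$. Split $g$ into two parts according to the cube $Q$ that works in \eqref{shell}. For one part $g'=\sum c_n\phi_n$, put $f=\theta_Qg'$. Then $f\in\mathcal D_0$, $\|f\|\le1$ and $\chi_0f=\chi_0g'$. By (LOC) and \eqref{trace},
$$
\|(H-E)f\|\le\|(H-E)g'\|+C\epsilon^3\sum|c_n|\,\|\chi_{\Lambda_r(0)}\phi_n\|\le\frac\epsilon2+C\epsilon^3r^{d/2}\le\epsilon.
$$
So $\|\chi_0g'\|\le\sqrt2\,\nu(E)$, and \eqref{nu1} follows.

Conversely, let $\cG'=\{E\in\cG:J_E\cap I'\ne\emptyset\}$. For $E\in\cG'$ and large $r$, the interval $[E-r^d\epsilon,E+r^d\epsilon]$ lies in $I$. Any $f$ admitted in the definition of $\nu(E)$ has $\|f\|\le1$ and $\|(H-E)f\|\le\epsilon$. Its spectral decomposition gives
$$
\nu(E)\le r^{-d}+\sum_{|E_n-E|\le r^d\epsilon}\min\Big\{1,\frac\epsilon{|E_n-E|}\Big\}\|\chi_0\phi_n\|.
$$
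Summing over $E$ and using \eqref{count}, we obtain
\begin{equation}\label{nu2}
\sum_{E\in\cG'}1_{\cA_0(E)}\,\nu(E)\le C+CS\log r.
\end{equation}

\step{Step 6. Conclusion.}
By \eqref{nonres} and \eqref{nu1}, the left side of \eqref{goal} is at most
$$
3\sum_{E\in\cG'}\EE\{1_{\cA_0(E)}\,\nu(E)\,1_{\cA_y(E)}\}+O(r^{-\infty}).
$$
The last indicator is independent of the other two factors. Now \eqref{pa}, \eqref{nu2} and Step 4 give \eqref{goal}.
\end{proof}

\section{The bounds cannot be improved}

In this section $I=(-\frac12,\frac12)$, $I_0=(-\frac34,\frac34)$, and
$$
\mathcal T(y)=\EE\Big\{\sup_t\|\chi_ye^{-itH}P_I(H)\chi_0\|\Big\}\le\cK_I(y,0).
$$

\begin{theorem}\label{t3}
Let $d\ge1$. Each of the following occurs for some random operator which satisfies {\rm (INDY), (GRI$^\circ$), (WEYL), (EDI), (TR), (LOC)} and the initial length scale estimate of Theorem {\rm\ref{msa}}, and hence {\rm (MSA)}.
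\begin{itemize}
\item[(a)] $\EE\{\tr P_J(H_\Lambda)\}\le C|J||\Lambda|$ for all intervals $J\subset(-2,2)$, and yet $\mathcal T(re_1)\ge\exp(-Cr/\log r)$ for all large integers $r$.
\item[(b)] For given $\zeta\in(0,1)$, {\rm (W$_\zeta$)} holds and $\mathcal T(y)\ge\exp(-C|y|^\zeta)$ for all large $|y|$.
\item[(c)] For given $\Theta\in(0,\frac12)$ and $q>d$, {\rm (W$_{\Theta,q}$)} holds and \eqref{mom} fails for every $p\ge(q+d)/\Theta-d$, with $K$ the closed unit cube at $0$.
\end{itemize}
\end{theorem}

\subsection{A class of operators}
Let $\mathcal S$ be countably infinite. An orthonormal basis of $L^2(\Lambda_{1/3}(0))$ indexed by $\mathcal S$, together with its translates by $x/3$, $x\in\ZZ^d$, identifies $L^2(\RR^d)$ with $\ell^2(\ZZ^d\times\mathcal S)$. We call $x$ a \emph{site}, so that a cell consists of $3^d$ sites. Our examples have the form
$$
H=D(U-T-V)D,\qquad H_\Lambda=\chi_\Lambda H\chi_\Lambda,
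$$
with the following ingredients.
\begin{enumerate}
\item $U$ and $T$ are nonrandom, self-adjoint and translation invariant. $U$ is diagonal with $4\le U\le8$. $T$ connects only neighboring sites, and $\|T\|\le2$.
\item $V$ is diagonal with $0\le V\le5$. It has at most one nonzero entry per site, called a \emph{well}.
\item $D$ acts at each site as a scalar in $[1,2]$.
\item The values of $(V,D)$ at different sites are independent and identically distributed.
\end{enumerate}
Each example depends on an integer $n_*$, and the probability that a site has a well tends to $0$ as $n_*\to\infty$. We shall prove the Wegner estimates for $|E|<1$, with constants independent of large $n_*$. Granting this, we check the other conditions.

(INDY) is clear. Since $D(U-T)D\ge2$, the spectral projection of $H_\Lambda$ for $(-\infty,2)$ has rank at most the number of wells in $\Lambda$. This gives (WEYL).

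Let $\theta$ be the indicator of the sites of $\Lambda$ other than those of its outermost layer. Then $\Gamma=[H,\theta]$ is uniformly bounded and $\Gamma=\chi_\Lambda^\out\Gamma\chi_\Lambda^\out$. For $\Lambda\subset\Lambda'$ and any solution of $H\phi=E\phi$,
$$
\theta R_\Lambda(E)=R_{\Lambda'}(E)\theta+R_{\Lambda'}(E)\Gamma R_\Lambda(E),\qquad(H_\Lambda-E)\theta\phi=(H-E)\theta\phi=\Gamma\phi.
$$
This gives (GRI$^\circ$), (LOC) and the inequality in (EDI).

For $|E|\le1$ we have $U-ED^{-2}\ge3$. By the Neumann series, the block of $(D(U-T)D-E)^{-1}$ between sites $x,y$ has norm at most $(2/3)^{|x-y|}$, and the same holds in every cube. Thus a large cube without wells is $(\frac13,E)$-good for all $|E|\le1$. The length $\overline L$ of Theorem \ref{msa} does not depend on $n_*$. For large $n_*$, the initial estimate and (MSA) therefore hold, even on $I_0$. We fix such an $n_*$.

In each example $H$ is a countable direct sum of finite matrices or of Schr\"odinger operators on $\ZZ^d$. For the latter, pure point spectrum in $I_0$ follows by the argument of \cite{vdk}, which we recall. Take $d(\alpha-1)<2\xi$. By Borel--Cantelli, almost surely for large $k$, no $E\in I_0$ makes both $\Lambda_{L_k}(0)$ and a grid cube $\Lambda_{L_k}(z)$ with $L_k\le|z|\le2L_{k+1}$ bad. A nonzero polynomially bounded solution forces $\Lambda_{L_k}(0)$ to be bad for large $k$. The other cubes are then good, so the solution is square summable. Spectrally almost every energy has such a solution, and (EDI) follows.

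Finally, an eigenfunction satisfies $\phi=(D(U-T)D-E)^{-1}DVD\phi$. Its norm at the site $x$ is therefore at most $C\sum_y(2/3)^{|x-y|}|\phi(w_y)|$, where $y$ runs through the sites having a well $w_y$. The inequalities of Minkowski and Bessel give (TR).

The Wegner estimates will rest on the following form of a lemma of Stollmann \cite{st00}.

\begin{lemma}\label{mono}
Let $X=(X_1,\dots,X_k)$ have independent, identically distributed components, and let $s(\delta)=\sup_a\PP\{a\le X_1\le a+\delta\}$. If $F:\RR^k\to\RR$ is continuous and nondecreasing in each variable, then for all $a\in\RR$ and $\delta>0$,
$$
\PP\{F(X)\le a<F(X+(\delta,\dots,\delta))\}\le k\,s(\delta).
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
Add $\delta$ to the coordinates one at a time. Given the other coordinates, the event that the level $a$ is passed in step $i$ confines $X_i$ to an interval of length $\delta$.
\end{proof}

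\subsection{A hierarchy of wells}
We arrange $N$ wells so that any $k$ consecutive ones have a resonance of depth at most proportional to $k$, which the Wegner estimate permits. All $N$ together will carry a state whose extent is larger, by a factor of order $\log N$, than the logarithmic cost of creating it.

\begin{proof}[{\bf Proof of Theorem \ref{t3}(a)}]
{\bf Step 1. Construction.}
For $n\ge n_*\ge6$ put $N=2^n$ and $b_i=n\gcd(i,N)$, $0\le i\le N$. Define
$$
w_0=0,\quad w_1=b_0,\quad w_{i+1}=w_i+2b_i\ \ (1\le i<N),\quad w_{N+1}=w_N+b_N=:l.
$$
Since $\sum_{i=1}^{N-1}\gcd(i,N)=nN/2$, we have $w_N-w_1=n^2N$ and $l=(n^2+2n)N\le4^n$. Let $\mathcal W=\{w_1,\dots,w_N\}$ and $\psi(s)=4^{-\dist(s,\mathcal W)}$ for $0\le s\le l$.

Take $\mathcal S=\{(n,s):n\ge n_*,\ 0<s<l\}$. Then $\ZZ^d\times\mathcal S$ is the disjoint union of the \emph{chains} $\{(x+se_1,(n,s)):0<s<l\}$. Let $T$ be the adjacency operator of the chains, and put
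$$
U(n,s)=\frac{\psi(s-1)+\psi(s+1)}{\psi(s)}+4\cdot1_{\mathcal W}(s)\in\{\tfrac{17}4,\tfrac92,8\}.
$$
Each site chooses at most one label $(n,s)$ with $s\in\mathcal W$, each such label with probability $2^{-17n}$. It receives a well $V=4$ at the chosen label. Independently, let $D=e^{X_x/2}$ at the site $x$, with $X_x$ uniform on $[0,1]$.

Then $H$ is the direct sum over all chains of finite matrices $h=Dh_0D$, where $h_0=U-T-V$. Along a chain, the points of $\mathcal W$ carry wells independently. For a real vector $f$, put $g=f/\psi$, $g(0)=g(l)=0$ and $c_s=\psi(s)\psi(s+1)$. Expanding the squares gives the ground state representation
\begin{equation}\label{gs}
\langle f,h_0f\rangle=\sum_{s=0}^{l-1}c_s\,(g(s+1)-g(s))^2+4\sum_{w\in\mathcal W\text{ without a well}}g(w)^2.
\end{equation}
Between $w_i$ and $w_{i+1}$ we have $c_s\ge16^{-b_i}$.

\step{Step 2. The lowest eigenvalue.}
Let $\mu=\min\sigma(h_0)$, and let $k$ be the length of the longest run of consecutive points of $\mathcal W$ with wells. If $k=0$, then $\mu\ge2$. If $k\ge1$, then
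\begin{equation}\label{mu}
\mu\ge2^{-8nk}.
\end{equation}

\emph{Proof.} Let $w_{i+1},\dots,w_{i+k'}$ be a maximal run. At most one of the indices $i,\dots,i+k'$ is divisible by a power of $2$ larger than $k'$. Hence each $w$ in the run can be joined to $w_i$ or to $w_{i+k'+1}$ by edges with $c_s\ge16^{-nk}$. These two points have no well or are endpoints. By \eqref{gs} and Cauchy--Schwarz, $f(w)^2=g(w)^2\le2l\,16^{nk}\langle f,h_0f\rangle$. Therefore
$$
2\|f\|^2\le\langle f,(U-T)f\rangle=\langle f,h_0f\rangle+\langle f,Vf\rangle\le(1+8Nl\,16^{nk})\langle f,h_0f\rangle.
$$
Since $Nl\le2^{3n}$, this gives \eqref{mu}.

\step{Step 3. The Wegner estimate.}
A run of length $k$ occurs with probability at most $N2^{-17nk}$. So
$$
\EE\{\mu^{-1}1_{\mu<2}\}\le\sum_{k\ge1}N2^{-9nk}\le2\cdot2^{-8n}.
$$
Fix the wells, and consider the restriction of $h$ to $\Lambda$. It has at most $l$ eigenvalues, all at least $\mu>0$. By the min-max principle, each is nondecreasing in the $X_x$, and it is multiplied by $e^\delta$ when $\delta$ is added to all $X_x$. Lemma \ref{mono} with $\delta=|J|/\mu$ shows that it lies in $J$ with probability at most $l|J|/\mu$. This probability is zero if $\mu\ge2$. At most $3^d|\Lambda|l$ chains with a given $n$ meet $\Lambda$, and $l^3\le2^{6n}$. Hence
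$$
\EE\{\tr P_J(H_\Lambda)\}\le3^d|\Lambda||J|\sum_{n\ge n_*}2\cdot2^{-2n}\le3^d|\Lambda||J|.
$$

\step{Step 4. The lower bound.}
For large $r$ let $n$ be minimal with $n^2N\ge3r$. Then $nN\le Cr/\log r$. Consider the chain with this $n$ whose point $s=w_1$ lies at the site $0$. Its point $s'=w_1+3r\le w_N$ lies in the cell $re_1$. With probability $2^{-17nN}$, all $N$ wells of this chain are present. In that case \eqref{gs} gives
$$
h_0^{-1}(s,s')=\psi(s)\psi(s')\,\frac{\mathcal R(0,s)\,\mathcal R(s',l)}{\mathcal R(0,l)},\qquad\mathcal R(a,a')=\sum_{a\le i<a'}c_i^{-1}.
$$
Put $Z=16^{nN}$. Then $c_i^{-1}\le Z$ for all $i$, and $c_0^{-1}=c_{l-1}^{-1}=Z/4$. Also $\psi(s)=1$, and $\psi(s')\ge Z^{-1/4}$ because $b_i\le nN/2$ for $0<i<N$. Consequently
$$
h^{-1}(s,s')\ge\frac{Z^{3/4}}{16\,e\,l}\ge3.
$$
The eigenvalues of $h$ in $[\frac12,\infty)$ contribute at most $2$ to this entry. So some eigenvalue $\lambda\in(0,\frac12)$ has
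$$
P_{\{\lambda\}}(h)(s,s')\ge\lambda/l\ge\mu/l\ge2^{-9nN}.
$$
The left side is the time average of $e^{it\lambda}(e^{-ith}P_I(h))(s',s)$. Therefore $\mathcal T(re_1)\ge2^{-26nN}\ge\exp(-Cr/\log r)$.
\end{proof}

\subsection{Pairs of wells}
For weaker Wegner estimates the obstruction is the familiar tunneling between two wells of almost equal depth.

\begin{proof}[{\bf Proof of Theorem \ref{t3}(b) and (c)}]
{\bf Step 1. Construction.}
Let $\varphi(t)=t^\zeta$ in case (b). In case (c) let $\varphi(t)=\tau\log t$, where $\tau=(q+d)/\Theta$. Define $t_k$ by $e^{-\varphi(t_k)}=2^{-k}$. Take $n_*$ so large that, for $k\ge2^{n_*}$ and $t\ge t_k$, we have $t_{k+1}-t_k\ge2$, $\varphi(t)\le t$ and $\varphi'(t)\le1$.

For $n\ge n_*$ put $m=2^n$, $M=2^m$ and $\rho=1/(n^2M)$. Let $\mathcal S=\{(n,j):n\ge n_*,\ 1\le j\le M\}$. On the layer $\ZZ^d\times\{(n,j)\}$, let $T$ be $1/d$ times the adjacency operator and $U=4+j/(4M)$. Let $D=1$. For $|E|\le1$, write
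$$
g_E(x)=\langle\delta_x,(4-T-E)^{-1}\delta_0\rangle,\qquad v_0=1/g_0(0)\le4.
$$
Each site chooses at most one label $(n,j)$, each with probability $\rho$, and receives there a well of depth
$$
v=v_0+\sum_{k=m+1}^{2m+1}\beta_ke^{-t_k}\in[v_0,v_0+1/M].
$$
The $\beta_k$ are independent and uniformly distributed, on $\{0,1\}$ for $k\le2m$ and on $[0,1]$ for $k=2m+1$.

Let $s_n$ be the function $s$ of Lemma \ref{mono} for this distribution. For $m\le k\le2m$, an interval of length $e^{-t_k}/2$ containing $v$ determines $\beta_{m+1},\dots,\beta_k$, so $s_n(e^{-t_k}/2)\le2^{m-k}$. For $t\ge t_{2m+1}$ we get in the same way $s_n(e^{-t})\le2^{-m}e^{t_{2m+1}-t}$. It follows that
\begin{equation}\label{conc}
s_n(e^{-t})\le4Me^{-\varphi(t)}\quad(t\ge1),\qquad s_n(e^{-t})\le e^{-t/2}\quad(t\ge2t_{2m+1}).
\end{equation}

\step{Step 2. The Wegner estimate.}
Let $|E|<1$, $t\ge1$ and $\epsilon=e^{-t}$. In the layer $(n,j)$, the operator $H_\Lambda$ is distributed like $h_\Lambda+j/(4M)$, where $h=4-T-V$ has a law independent of $j$. Condition on the positions of the wells of $h$ in $\Lambda$, and let $N$ be their number.

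Only the lowest $N$ eigenvalues of $h_\Lambda$ can lie below $2$. Each moves by at most $1/M$ as the depths vary. It can therefore reach at most $C(1+M\epsilon)$ of the windows $[E-\epsilon,E+\epsilon]-j/(4M)$.

On the spectral subspace of $h_\Lambda$ for $(-\infty,\frac32]$ we have $\langle f,Vf\rangle\ge\frac12\|f\|^2$, and so $\sum_{\text{wells }w}|f(w)|^2\ge\frac1{10}\|f\|^2$. By the min-max principle, deepening all wells by $30\epsilon$ lowers each eigenvalue below $\frac32$ by at least $3\epsilon$. By Lemma \ref{mono}, a given eigenvalue lies in a given window with probability at most $30Ns_n(\epsilon)$. As $\EE\{N^2\}\le C\rho|\Lambda|(1+\rho|\Lambda|)$, we obtain
$$
\PP\{\dist(\sigma(H_\Lambda),E)\le\epsilon\}\le C\sum_{n\ge n_*}\frac{|\Lambda|}{n^2}\Big(1+\frac{|\Lambda|}M\Big)\Big(\frac{s_n(\epsilon)}M+\epsilon\Big).
$$
By \eqref{conc}, this is at most $C|\Lambda|^2e^{-\varphi(t)}$, which is (W$_\zeta$) in case (b).

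In case (c) take $|\Lambda|=L^d$ and $t=L^\Theta$. If $t\le2t_{2m+1}$, then $L^d\le CM^{2d/(q+d)}\le CM$, and the $n$th term is at most $Cn^{-2}L^dt^{-\tau}=Cn^{-2}L^{-q}$. Otherwise it is at most $Cn^{-2}L^{2d}e^{-t/2}\le Cn^{-2}L^{-q}$. For large $n_*$ the sum is at most $L^{-q}$, which is (W$_{\Theta,q}$).

\step{Step 3. Resonant pairs.}
Let $C_1\ge2$ be a large constant, and let $y$ be a site with $|y|$ large. Take $k$ minimal with $t_k\ge C_1|y|$, and $n$ with $m<k\le2m$. Let $\mathcal E_y$ be the following event: the sites $0$ and $y$ have a common label $(n,j)$, no other site $x$ with $|x|\le t_{2m}$ has this label, and the digits $\beta_{m+1},\dots,\beta_k$ at $0$ and $y$ agree.

The events $\mathcal E_y$ are pairwise disjoint. In both cases $\rho\,t_{2m}^d\to0$ as $n\to\infty$, so
\begin{equation}\label{pe}
\PP(\mathcal E_y)\ge\tfrac12M\rho^2\,2^{m-k}=\tfrac12n^{-4}2^{-k}\ge\tfrac14n^{-4}e^{-\varphi(C_1|y|)}.
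\end{equation}

\step{Step 4. Tunneling.}
On $\mathcal E_y$ we work in the layer $(n,j)$, where $H=h+j/(4M)$. Let $P$ be the restriction of $P_I(H)$ to this layer. It is the spectral projection of $h$ for an interval which contains $(-\frac14,\frac14)$ and lies in $(-1,1)$. We claim that, for large $|y|$,
\begin{equation}\label{tunnel}
\sup_t|\langle\delta_y,e^{-ith}P\delta_0\rangle|\ge\tfrac1{100}.
\end{equation}

Let $v$ be the depth at $0$. Let $h_2$ be $4-T$ with just two wells, at $0$ and $y$, both of depth $v$. For $|E|\le1$ we have $0<\partial_Eg_E(0)\le1$, and the Neumann series gives
$$
\tfrac15(5d)^{-d|x|}\le g_E(x)\le(2/3)^{|x|}.
$$
As $|y|\to\infty$ we have $v\to v_0$, so the equations $v(g_E(0)\pm g_E(y))=1$ have solutions $E_\pm=o(1)$. Subtracting them gives $E_--E_+\ge\frac15(5d)^{-d|y|}$.

The functions $g_{E_\pm}\pm g_{E_\pm}(\cdot-y)$ are eigenfunctions of $h_2$ with eigenvalues $E_\pm$. They equal $1/v$ at $0$ and have norm at most $2$. Their normalizations $\phi_\pm$ thus satisfy $\phi_\pm(0)\ge\frac1{10}$ and $\phi_\pm(y)=\pm\phi_\pm(0)$. The operator $h_2$ has no other spectrum below $2$.

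On $\mathcal E_y$, the depths at $0$ and $y$ differ by at most $e^{-C_1|y|}$, and all other wells lie in $|x|>C_1|y|$. So
$$
\|(h-E_\pm)\phi_\pm\|\le Ce^{-cC_1|y|},
$$
with $c>0$ independent of $C_1$. Fix $C_1$ so large that this is $o(E_--E_+)$. At the time $t=\pi/(E_--E_+)$ we then have $e^{-ith}P\phi_\pm=e^{-itE_\pm}\phi_\pm+o(1)$.

Let $F$ be continuous, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $h^i\delta_0=h_2^i\delta_0$ for $i<|y|$, polynomial approximation gives
$$
P\delta_0=PF(h)\delta_0=PF(h_2)\delta_0+o(1)=\sum_\pm\phi_\pm(0)P\phi_\pm+o(1).
$$
At the chosen time, the matrix element in \eqref{tunnel} therefore has modulus $\phi_+(0)^2+\phi_-(0)^2+o(1)$. This proves \eqref{tunnel}.

\step{Step 5. Conclusion.}
Since $n\le\log_2k$, part (b) follows from \eqref{pe} and \eqref{tunnel}. In case (c) we have $k\le C\log|y|$. Because the $\mathcal E_y$ are disjoint, the expectation in \eqref{mom} is at least
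$$
c\sum_{|y|\text{ large}}|y|^{p-\tau}(\log\log|y|)^{-4},
$$
which is infinite for $p\ge\tau-d$.
\end{proof}

\emph{Remark.} The examples satisfy all the structural conditions of Section 2, so Theorems \ref{t1} and \ref{t2}(ii) are sharp as stated. We do not claim that the range in Theorem \ref{t2}(i), where (LOC) is dropped, is optimal.

\section{Applications}

\subsection{Alloy-type operators}
Consider $H(\omega)=-\Delta+V_0+\sum_{k\in\ZZ^d}\omega_kf(\cdot-k)$, where
\begin{enumerate}
\item $V_0$ is bounded and $\ZZ^d$-periodic;
\item $f\ge0$ is bounded, supported in $\Lambda_1(0)$, and bounded below by a positive constant on some nonempty open set;
\item the $\omega_k$ are bounded, independent and identically distributed, with $s(\epsilon)=\sup_a\PP\{a\le\omega_0\le a+\epsilon\}$.
\end{enumerate}
Let $H_\Lambda$ carry periodic boundary conditions. The structural conditions are standard, and so is pure point spectrum where the multi-scale analysis applies; see \cite{st,kl}. Combes, Hislop and Klopp \cite[Theorem 1.3]{chk} proved that
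$$
\EE\{\tr P_{[E-\epsilon,E+\epsilon]}(H_\Lambda)\}\le C\,s(2\epsilon)\,|\Lambda|\qquad(0<\epsilon\le1),
$$
locally uniformly in $E$.

\begin{theorem}
Suppose that {\rm (MSA)} holds on the bounded open interval $I_0$, and let $I'\subset I_0$ be compact.
\begin{itemize}
\item[(i)] If $s(\epsilon)\le C\epsilon^a$ for some $a>0$, then $\cK_{I'}(x,y)\le Ce^{-c\Phi_1(|x-y|)}$.
\item[(ii)] If $s(\epsilon)\le C|\log\epsilon|^{-\tau}$ for small $\epsilon$ and some $\tau>4d$, then \eqref{mom} holds on $I'$ for all $0<p<\tau-d$.
\end{itemize}
\end{theorem}

\begin{proof}[{\bf Proof}]
Choose an open interval $I\supset I'$ with $\overline I\subset I_0$. In case (i), (W$_1$) holds and Theorem \ref{t1} applies. In case (ii), take $\tau'$ with $\max\{4d,p+d\}<\tau'<\tau$, and then $\Theta<\frac12$ with $q=\tau'\Theta-d>d$. Then (W$_{\Theta,q}$) holds and Theorem \ref{t2}(ii) applies.
\end{proof}

In both cases (MSA) holds near the bottom of the spectrum, by Lifshitz tails; see \cite{st}, and \cite[Section 4]{ds} for band edges. In contrast with \cite{aenss}, part (i) needs neither a density nor a covering condition on $f$. In part (ii), the argument of \cite{ds} with the same Wegner estimate reaches only $p<\tau/4-d$.

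\subsection{Divergence form operators}
Consider the operators $H(\omega)=-\nabla({\bf a}_0+{\bf a}_\omega)\nabla$ under the hypotheses of \cite[Theorem 4.4]{ds}, near a nonzero band edge. There the structural conditions, a H\"older Wegner estimate and the initial length scale estimate are known \cite{st}. Theorem \ref{t1} does not use (LOC), so it applies although the coefficients are discontinuous. For a small interval $I$ around the edge it gives
$$
\EE\Big\{\sup_t\big\|\chi_x\cos\big(t\sqrt{H}\big)P_I(H)\chi_y\big\|_1\Big\}\le C\exp\Big(-c\,\frac{|x-y|}{\log(2+|x-y|)}\Big),
$$
and the same bound holds with the sine in place of the cosine.

\end{document}
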